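\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\del}{\partial}
\newcommand{\WF}{\mathcal{WF}}
\newcommand{\CW}{\mathcal W}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CM}{\mathcal M}
\newcommand{\bH}{\mathbf H}
\newcommand{\cpt}{\mathrm{cpt}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Invariance of the wrapped Fukaya category of a knot complement]
{A short proof of the invariance of the wrapped Fukaya category of a knot complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bae, Kim and Oh attached to a knot $K$ in a closed $3$-manifold $M$ a wrapped Fukaya
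category of $T^*(M\setminus K)$, using the kinetic energy of a metric with a cylindrical
end. Their main theorem says that this category is a knot invariant. We give a shorter
proof. A single $C^0$ estimate, valid when the metric varies over the domain, allows the
categories of all metrics to be placed in one $A_\infty$ category, and each inclusion is a
quasi-equivalence. No moduli spaces for $A_\infty$ functors or $A_\infty$ homotopies are
needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Conormal bundles turn knots into objects of symplectic geometry, and knot contact homology
\cite{EENS} is the best known invariant obtained in this way. Bae, Kim and Oh \cite{BKO}
work instead in the cotangent bundle of the knot complement, which they wrap by a geodesic
flow. Since the base is noncompact and the Hamiltonian depends on a metric, both the
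existence and the invariance of their category require proof. The purpose of this article
is to prove both by a more direct route.

\subsection{Invariance of the category $\WF(M\setminus K)$}

Let $K$ be a knot in a closed oriented $3$-manifold $M$. Choose a closed tubular
neighborhood $N(K)$, put $T=\del N(K)$, and identify $N(K)\setminus K$ with
$[0,\infty)\times T$. A \emph{cylindrical adjustment} $g_0$ of a metric $g$ on $M$ is
obtained by replacing $g$ near $K$ with a product metric. Its kinetic energy
$H_{g_0}=\frac12|p|_{g_0}^2$ and its Sasakian almost complex structure determine the
behavior of the Floer equation at infinity. The following is \cite[Theorem 1.1]{BKO}, with
the naturality made explicit. In the subscripts of $\Phi$, the letter $g$ stands for a
metric together with its auxiliary Floer-theoretic data.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item For every metric $g$ on $M$, the $A_\infty$ category $\WF(M\setminus K;H_{g_0})$ is
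defined over $\Z$.
\item For any two metrics $g,g'$ and any auxiliary data there is an $A_\infty$
quasi-equivalence
\[
\Phi_{gg'}:\WF(M\setminus K;H_{g_0})\to\WF(M\setminus K;H_{g_0'})
\]
which is the identity on objects. We have $\Phi_{gg}=\id$ and
$\Phi_{g'g''}\Phi_{gg'}\cong\Phi_{gg''}$. Up to natural isomorphism, $\Phi_{gg'}$ is
independent of the choices made in constructing it.
\item The quasi-equivalence class of the category is independent of $N(K)$ and of the
product structure on the end. It depends only on the isotopy class of $K$.
\end{enumerate}
\end{thm}

In \cite{BKO} a functor is constructed for each monotone path of metrics, using moduli
spaces of discs with a time allocation. A further family of moduli spaces gives homotopies
between these functors, and a Lipschitz comparison of metrics then shows that they are
invertible. Here we construct only the operations $\mathfrak m^k$, but in a category that
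contains one copy of each Lagrangian for each metric. The disc with one puncture shows that
these copies are isomorphic, and the rest is algebra.

\subsection{Invariance of the Knot Floer algebra}

The endomorphism algebra of the conormal bundle $\nu^*T$ is the subject of the second
invariance theorem of \cite{BKO}. We take it with nondegenerate Floer data, and do not
discuss its Morse--Bott model.

\begin{thm}\label{thm:algebra}
The quasi-isomorphism class of the $A_\infty$ algebra $CW^*(\nu^*T;H_{g_0})$ depends only
on the isotopy class of $K$.
\end{thm}

\subsection{The $C^0$ estimate}

To multiply morphisms belonging to different metrics, we must let the metric vary over the
disc. The Laplacian of the kinetic energy along a solution then contains superlinear terms
with no sign. We dispense with the maximum principle. For one proper function $F$ of the
solution, we show that $\Delta F\ge-CF^2$ where $F$ is large, and that $F$ is locally
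bounded in $L^3$. The mean value inequality then bounds $F$.

This one argument replaces the horizontal and vertical estimates of \cite{BKO}, and it
needs no co-closed one-forms. It confines solutions to some compact set. It does not
locate that set as precisely as their maximum principle does, but the theorem does not
require this. The estimate is stated in Part 1 and proved in Part 2.

\subsection{Relation to earlier work}

The idea of comparing two Fukaya categories inside a larger one is Seidel's
\cite[(10a)]{Sei}. The rescaling that makes quadratic Hamiltonians usable comes from
Fukaya, Seidel and Smith \cite{FSS} and Abouzaid \cite{Abo}. Abbondandolo and Schwarz
derived an $L^2$ bound on the momentum from the action \cite{AS1}, and combined integral
bounds with a differential inequality \cite{AS2}. We follow both ideas. The use of the
product structure on the end is taken from \cite{BKO}.

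The closest invariance result outside \cite{BKO} is Sylvan's \cite[\S2]{Syl}, for
quadratic Hamiltonians on Liouville sectors. He lets the radial coordinate vary over the
domain, with a strict inequality on the one-form where it does, and compares the resulting
categories with the localization model of \cite{GPS}. His argument uses continuation
functors defined by multiplihedra, as well as Seidel's larger category. It assumes that the
almost complex structures are Liouville invariant at infinity, which Sasakian structures
are not. What we add is Lemma \ref{lem:beta} and Proposition \ref{prop:C0}. With them,
Seidel's argument applies directly to the category of \cite{BKO}.

\subsection{Conventions}

We put $\theta=p\,dq$ and $\omega=-d\theta$, and define $X_H$ by $\omega(X_H,\cdot)=dH$.
Almost complex structures are compatible with $\omega$, and lengths are measured by
$\omega(\cdot,J\cdot)$. Strips have coordinates $(s,t)$, with inputs at $s=-\infty$ and the
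output at $s=+\infty$.

No result of \cite{BKO} is used. We take for granted the foundations of exact Floer theory
\emph{for solutions confined to a compact set}: Fredholm theory, transversality,
Gromov--Floer compactness, gluing and signs, as in \cite[\S\S8--12]{Sei} and, with
rescaling, \cite[\S\S3--4]{Abo}. We also quote Trudinger's inequality and one algebraic
theorem, both stated where they are used.

\section{Geometric preliminaries}

Write $N=M\setminus K=N^\cpt\cup([0,\infty)\times T)$ and $W=T^*N$. Let $a$ be the
coordinate on $[0,\infty)$ and $p_a$ its conjugate momentum. A metric on $N$ is
\emph{cylindrical} if outside a compact set it equals $da^2\oplus h$ for a metric $h$ on
$T$. These metrics form a convex set containing all cylindrical adjustments. From now on
$g$ denotes a cylindrical metric.

Let $H_g=\frac12|p|_g^2$ and $\psi_w(q,p)=(q,wp)$ for $w>0$. In the Levi-Civita splitting
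$TW=TN\oplus T^*N$, the Sasakian structure is $J_g(\xi,\alpha)=(-\alpha^\sharp,\xi^\flat)$.
The definitions give, for every metric,
\begin{equation}\label{eq:sasaki}
\begin{gathered}
dH_g\circ J_g=\theta,\qquad \theta(X_{H_g})=2H_g,\\
w^{-1}\psi_w^*H_g=wH_g=H_{g/w},\qquad \psi_w^*J_g=J_{g/w}.
\end{gathered}
\end{equation}
Where $g$ is a product, so is $J_{g/w}$, and
\begin{equation}\label{eq:product}
da\circ J_{g/w}=-w\,dp_a,\qquad da(X_{H_{g/w}})=wp_a,\qquad dp_a(X_{H_{g/w}})=0.
\end{equation}

Fix a finite atlas of $N$ whose charts on the end are products of charts of $T$ with the
$a$-axis. A tensor on $W$ \emph{decays} if, in the induced coordinates, its coefficients
and all their derivatives are $O((1+|a|+|p|)^{-n})$ for every $n$. Smoothness of a family
of such tensors refers to these seminorms.

\section{A one-form $\beta$ for varying metrics}

Let $\Sigma$ be a closed disc with $k+1\ge1$ boundary punctures and strip-like ends. The
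end numbered $0$ is the output and the others are inputs. A \emph{metric family} is a
smooth family $(g_z)_{z\in\Sigma}$ of cylindrical metrics which are products outside a
common compact set, and which is constant far out on each end of $\Sigma$. In a compact set
of metric families, both conditions are required to hold uniformly.

\begin{defn}
A one-form $\beta$ on $\Sigma$ is \emph{adapted} to $(g_z)$ if it vanishes on
$T\del\Sigma$, equals $w^j\,dt$ far out on the $j$-th end for some \emph{weight} $w^j>0$,
and satisfies
\begin{equation}\label{eq:monotone}
d_\Sigma(H_{g_z}\beta)\ge0\quad\text{at every point of }W.
\end{equation}
\end{defn}

The forms adapted to a given family make up a convex cone. Because the weights are free,
no inequality between the metrics is needed for this cone to be nonempty.

\begin{lem}\label{lem:beta}
Every compact set of metric families on $\Sigma$ has a common adapted form.
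\end{lem}

\begin{proof}
Identify $\Sigma$ with the closed upper half-plane minus $k$ real points, with the output
at infinity, and write $z=x+iy$. Let $\Sigma_0$ be the compact set obtained by removing
parts of the ends on which all the families are constant. There is a constant $C>0$ with
$|d_\Sigma H_{g_z}|\le CH_{g_z}$ on $\Sigma_0\times W$. So \eqref{eq:monotone} holds if
$d\beta\ge C|\beta|\,dx\wedge dy$ on $\Sigma_0$ and $d\beta\ge0$ elsewhere. The form
\[
\beta_1=e^{C^2|z|^2}(x\,dy-y\,dx)
\]
vanishes along the real axis, and
\[
d\beta_1=2(1+C^2|z|^2)\,e^{C^2|z|^2}dx\wedge dy\ \ge\ 4C|\beta_1|\,dx\wedge dy .
\]

It remains to correct $\beta_1$ on the ends. Let $\chi:\Sigma\to[0,1]$ have compact support
and equal $1$ near $\Sigma_0$. On each end, subtract from the $dt$-coefficient of $\beta_1$
the $s$-integral of $(1-\chi)\,d\beta_1(\del_s,\del_t)$, starting from $\Sigma_0$. The new
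form vanishes on $T\del\Sigma$ and has differential $\chi\,d\beta_1$. Far out it is closed,
so it equals $w^jdt+df$ with $f=0$ for $t=0,1$. Cutting off $f$ by a function of $s$ gives
$\beta$, with $d\beta=\chi\,d\beta_1\ge0$.

Since $\beta_1$ is smooth across the input punctures, Stokes' theorem gives
\[
w^j=\int_{j\text{-th end}}(1-\chi)\,d\beta_1>0\quad(j\ge1),\qquad
w^0=\sum_{j\ge1}w^j+\int_\Sigma\chi\,d\beta_1>0.\qedhere
\]
\end{proof}

\part{Construction and invariance of the category}

\section{Admissible Lagrangians and Floer data}

An \emph{admissible Lagrangian} is a properly embedded exact Lagrangian $L\subset W$ which
has compact projection to $N$ and is conical outside a compact set. It carries a Pin
structure and a grading, taken with respect to the vertical distribution of $W$. On the
conical part $\theta|_L$ vanishes, so $\theta|_L=df_L$ with $f_L$ bounded.

\begin{defn}
A \emph{Floer datum} for a pair $(L^0,L^1)$ consists of a cylindrical metric $g$, decaying
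functions $P_t$, and almost complex structures $J_t$, for $t\in[0,1]$. We require that
$J_t-J_g$ decays, and has compact support when $t=0,1$. The \emph{chords} of the datum are
the time-one trajectories of $H_g+P_t$ from $L^0$ to $L^1$. The datum is \emph{regular} if
its chords are nondegenerate and its Floer strips are transversally cut out.
\end{defn}

Along a trajectory, $\frac{d}{dt}H_g=dH_g(X_{P_t})$ is bounded, so the flow is complete.
All compactly supported variations of $P_t$ and $J_t$ with $0<t<1$ are allowed. Hence, for
any $g$, a generic $P$ followed by a generic $J$ gives a regular datum by the usual
argument \cite{FHS}, \cite[(8i)]{Sei}.

By \eqref{eq:sasaki}, the action of a chord $x$ satisfies
\begin{equation}\label{eq:action}
\CA(x):=\int_0^1(H_g+P_t)(x)\,dt-\int x^*\theta=-\max_t H_g(x(t))+O(1).
\end{equation}
In particular $\CA$ is bounded above. Chords with $\CA\ge-C$ have bounded speed and start
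in a compact part of $L^0$, so a regular datum has only finitely many of them.

Now label each component of $\del\Sigma$ by an admissible Lagrangian, and each end by a
regular Floer datum for the Lagrangians on its sides $t=0$ and $t=1$.

\begin{defn}\label{def:datum}
A \emph{perturbation datum} on $\Sigma$ consists of:
\begin{enumerate}
\item a metric family $(g_z)$, an adapted form $\beta$, and a positive function $\eta$ on
$\Sigma$;
\item a one-form $\bH=H_{g_z}\beta+P$, where $P$ takes values in decaying functions and
vanishes on $T\del\Sigma$;
\item almost complex structures $J_z$ such that $J_z-J_{g_z/\eta(z)}$ decays, and is
supported in a fixed compact set for $z\in\del\Sigma$.
\end{enumerate}
Far out on an end with weight $w$ and Floer datum $(g,P_t,J_t)$ we require
\[
g_z=g,\qquad \eta=w,\qquad \bH=w^{-1}\psi_w^*(H_g+P_t)\,dt,\qquad J_z=\psi_w^*J_t .
\]
A \emph{solution} with input chords $x^1,\dots,x^k$ and output chord $x^0$ is a map
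$u:\Sigma\to W$ satisfying
\begin{equation}\label{eq:CR}
\begin{cases}
(du-X_{\bH})^{0,1}_J=0,\\
\psi_{\eta(z)}(u(z))\in L&\text{on a boundary component labeled }L,\\
\psi_{w^j}\circ u\to x^j&\text{on the $j$-th end.}
\end{cases}
\end{equation}
\end{defn}

A Floer datum gives a translation-invariant perturbation datum on the strip, with
$\beta=dt$ and $\eta=1$. By \eqref{eq:sasaki}, the \emph{rescaling}
\[
(g_z,\beta,\eta,\bH,J)\mapsto(g_z,\,w\beta,\,w\eta,\,w^{-1}\psi_w^*\bH,\,\psi_w^*J)
\]
takes perturbation data to perturbation data, and $u\mapsto\psi_w^{-1}\circ u$ identifies
their solutions. Two data can be glued along ends with the same Floer datum, once they have
been rescaled so that the weights agree.

\begin{lem}\label{lem:extend}
Consider a smooth family of labeled discs over a manifold $B$. Perturbation data given near
a closed subset of $B$ extend over $B$, unchanged near that subset. If all the given
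metrics equal $g$, we may keep $g_z\equiv g$.
\end{lem}

\begin{proof}
First extend $g_z$, by convexity. Near any point of $B$, trivialize the family smoothly and
compatibly with the ends. Being adapted does not involve the complex structure, so Lemma
\ref{lem:beta} gives an adapted form on a neighborhood of that point. A partition of unity
on $B$ combines these forms with the given ones. This fixes the weights.

Then $\eta$ and $P$ are chosen from convex sets. So is $J$, when parametrized by
$(J+J^0)^{-1}(J-J^0)$ with $J^0=J_{g_z/\eta(z)}$.
\end{proof}

\section{Construction of the $A_\infty$ structure}

\subsection{Energy bound and $C^0$ estimate}

\begin{defn}\label{def:bounded}
A family of discs with perturbation data and fixed labels is \emph{bounded} if each disc is
the union of a thick part and a bounded number of thin strips (ends and necks), such that:
\begin{enumerate}
\item the thick parts, together with unit collars and the data on them, form a relatively
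compact family;
\item each thin strip carries a rescaling of one of finitely many Floer data, exactly on an
end, and up to $O(e^{-\ell})$ in all derivatives on a neck of length $\ell$.
\end{enumerate}
The compact subsets of $N$ and $W$ in the preceding definitions must be common to the whole
family.
\end{defn}

The strip with a Floer datum is an example. So are compact families, and the families
obtained by gluing fixed data along necks of arbitrary large length. The next proposition
is proved in Part 2.

\begin{prop}\label{prop:C0}
Fix a bounded family and the input chords. Then only finitely many output chords occur, the
solutions of \eqref{eq:CR} have uniformly bounded energy, and their images lie in one
compact subset of $W$.
\end{prop}

Exactness excludes bubbles, so Gromov--Floer compactness holds in its usual form for every
bounded family.

\subsection{Definition of the categories}

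Let $\CM^{k+1}$ be the moduli space of discs with $k+1$ boundary punctures, and
$\overline\CM{}^{k+1}$ its compactification. Let $I$ be a set, with an admissible
Lagrangian $L_i$ for each $i\in I$. Repetitions are allowed.

\begin{defn}
A \emph{system} on $I$ assigns a regular Floer datum to each ordered pair in $I$. To each
tuple $(i_0,\dots,i_k)$ with $k\ge2$ it assigns strip-like ends and perturbation data over
$\CM^{k+1}$ for which the moduli spaces of solutions are regular.

These choices must be \emph{consistent}. Near each boundary stratum of
$\overline\CM{}^{k+1}$, the ends and the metrics $g_z$ are those obtained by gluing. Up to
rescaling, $\beta$, $\eta$, $P$ and $J-J_{g_z/\eta}$ agree with the glued ones to infinite
order in the gluing parameters $e^{-\ell}$. The compact sets involved are uniform over
$\CM^{k+1}$.
\end{defn}

After rescaling to $w^0=1$, the family assigned to a tuple is bounded. Let $CW^*(i,j)$ be
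the free abelian group on the chords of the pair $(i,j)$, and define $\mathfrak m^k$ by the
signed count of rigid solutions. By Proposition \ref{prop:C0} the sums are finite, and the
ends of the one-dimensional moduli spaces give the $A_\infty$ relations. Thus a system
defines an $A_\infty$ category with object set $I$.

\begin{prop}\label{prop:system}
Suppose systems are given on subsets $I_\nu\subset I$ and agree on the intersections. Then
they extend to a system on $I$. If they use only one metric $g$, the extension may be
chosen to use only $g$.
\end{prop}

\begin{proof}
Choose regular Floer data for the remaining pairs, and proceed by induction on $k$. A tuple
contained in some $I_\nu$ keeps its data, as do its subtuples.

For any other tuple, gluing prescribes the ends and the metrics near the boundary of
$\overline\CM{}^{k+1}$. The glued one-forms are adapted, since \eqref{eq:monotone} is a
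local condition. With the metrics fixed, the other entries are chosen from convex sets, so
the data glued from different strata can be patched just as for a single Hamiltonian
\cite[(9g)--(9i)]{Sei}, \cite[\S4]{Abo}. Extend the ends over the interior, and then the
data by Lemma \ref{lem:extend}. Finally perturb $P$ generically in the thick part, by a
term vanishing to infinite order at the boundary of $\overline\CM{}^{k+1}$, to obtain
regularity \cite[(9k)]{Sei}. This perturbation does not affect \eqref{eq:monotone}.
\end{proof}

Let $\mathfrak L$ be the set of all admissible Lagrangians. The category
$\WF(M\setminus K;H_{g_0})$ is the one defined by a system on $\mathfrak L$ that uses only
the metric $g_0$. Such systems exist by Proposition \ref{prop:system}, which proves Theorem
\ref{thm:main}(1).

\begin{rem}
The data of \cite[\S5]{BKO} are the special case in which $g_z\equiv g_0$, the form $\beta$
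is the closed form of a slit domain, and $P$ and $J-\psi_\eta^*J_{g_0}$ have compact
support. (The Lagrangian written $\psi_\eta(L)$ there is our $\psi_\eta^{-1}(L)$, as the
rescaled Hamiltonian requires.) Regularity is arranged there for a generic metric and a
countable set of Lagrangians. Any such regular choice is a system on a subset of
$\mathfrak L$, and it extends to $\mathfrak L$ by Proposition \ref{prop:system}. Since our
functors are the identity on objects, they restrict to quasi-equivalences between those
categories too. Decaying perturbations are allowed here so that no genericity of $g$ is
needed.
\end{rem}

\section{Independence of the metric and of the tubular neighborhood}

\begin{prop}\label{prop:iso}
The category of any system is cohomologically unital. If $L_i=L_j$, then $i$ and $j$ are
isomorphic in its degree zero cohomology category.
\end{prop}

\begin{proof}
A labeled disc with a generic perturbation datum defines a chain map from the tensor
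product of its input complexes to its output complex. By Lemma \ref{lem:extend}, any two
data with the same labels are joined by a path, so this map is well defined up to chain
homotopy. Stretching a neck shows that gluing corresponds, up to homotopy, to composition.
The families used in both arguments are bounded, so Proposition \ref{prop:C0} applies.

When $L_i=L_j$, the disc with no inputs defines a cocycle $e_{ij}\in CW^0(i,j)$. Gluing the
disc for $e_{ii}$ into either input of the product gives a strip with the same Floer datum
at both ends. On it we may use the translation-invariant datum, whose rigid solutions are
stationary. So multiplication by $e_{ii}$, on either side, is homotopic to the identity.

Gluing the discs for $e_{ij}$ and $e_{ji}$ into both inputs gives a disc with no inputs.
Hence their two products are $[e_{ii}]$ and $[e_{jj}]$.
\end{proof}

We use the following form of \cite[Theorem 8.8]{Lyu}. The symbol $\cong$ between functors
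denotes natural isomorphism of $A_\infty$ functors.

\begin{thm}[Lyubashenko]\label{thm:inverse}
Let $\mathcal F:\CB\to\CB'$ be an $A_\infty$ functor between cohomologically unital
$A_\infty$ categories whose morphism complexes consist of free abelian groups. Suppose that
$\mathcal F^1$ is a quasi-isomorphism on each morphism complex. Suppose also that for each
object $Y$ of $\CB'$ we are given an object $X_Y$ with $\mathcal FX_Y$ isomorphic to $Y$ in
$H^0\CB'$. Then there is an $A_\infty$ functor $\mathcal G$ with $\mathcal GY=X_Y$,
$\mathcal F\mathcal G\cong\id$ and $\mathcal G\mathcal F\cong\id$.
\end{thm}

The hypotheses in \cite{Lyu} are phrased with homotopy equivalences. For complexes of free
abelian groups these are the same as quasi-isomorphisms.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $\mathfrak D$ be the set of all systems on $\mathfrak L$ that use a single cylindrical
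metric, and write $\CW_D$ for the category of $D\in\mathfrak D$. By Proposition
\ref{prop:system} there is a system on $\mathfrak L\times\mathfrak D$ that restricts to $D$
on each $\mathfrak L\times\{D\}$. Its category $\CW$ contains every $\CW_D$ as a full
subcategory. By Proposition \ref{prop:iso}, $(L,D')$ is isomorphic to $(L,D)$. Hence the
inclusion $\iota_D:\CW_D\to\CW$ has a quasi-inverse $\pi_D$ that sends $(L,D')$ to $L$. Put
\[
\Phi_{DD'}=\pi_{D'}\iota_D\quad(D\ne D'),\qquad \Phi_{DD}=\id .
\]
These are quasi-equivalences, and they are the identity on objects. They satisfy
\begin{equation}\label{eq:char}
\iota_{D'}\Phi_{DD'}\cong\iota_D ,
\end{equation}
which characterizes them up to natural isomorphism and implies
$\Phi_{D'D''}\Phi_{DD'}\cong\Phi_{DD''}$.

Now suppose that two systems on $\mathfrak L\times\mathfrak D$ give functors $\Phi^0$ and
$\Phi^1$. Place them on the two halves of $\mathfrak L\times\mathfrak D\times\{0,1\}$, put
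the pullback of $D$ on each $\mathfrak L\times\{D\}\times\{0,1\}$, and extend by
Proposition \ref{prop:system}. The two inclusions $\iota_D^0,\iota_D^1$ of $\CW_D$ are
isomorphic. Indeed, they factor through the subcategory on
$\mathfrak L\times\{D\}\times\{0,1\}$, where both are right inverses of the
quasi-equivalence that forgets the last index. By \eqref{eq:char},
\[
\iota^0_{D'}\Phi^0_{DD'}\cong\iota^0_D\cong\iota^1_D
\cong\iota^1_{D'}\Phi^1_{DD'}\cong\iota^0_{D'}\Phi^1_{DD'} .
\]
Since $\iota^0_{D'}$ has a quasi-inverse, $\Phi^0_{DD'}\cong\Phi^1_{DD'}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}(3) and \ref{thm:algebra}]
Let $K$ and $K'$ be isotopic, possibly equal, with any tubular neighborhoods and product
structures. Isotopy extension and the uniqueness of tubular neighborhoods give a
diffeomorphism $\phi:N^\cpt\to N'^{\,\cpt}$. By the uniqueness of collars, we may choose it
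so that its extension by $\id\times\phi|_T$ over the end is a diffeomorphism $N\to N'$; see
\cite[Chapters 4 and 8]{Hir}.

The cotangent lift of $\phi$ preserves $\theta$, the vertical distribution, admissible
Lagrangians and decay. It takes $(H_g,J_g)$ to $(H_{\phi_*g},J_{\phi_*g})$, and $\phi_*g$
is cylindrical. So it transports a system $D$ for $K$ to a system $\phi_*D$ for $K'$, and
gives an isomorphism of their categories. Composing with $\Phi_{\phi_*D,D'}$ gives a
quasi-equivalence $\CW_D\to\CW_{D'}$ for any system $D'$ for $K'$ that uses a single
metric.

This functor takes $\nu^*T$ to $\nu^*T'$. Here a conormal bundle has its canonical grading,
and the Pin structure given by the translation-invariant framing of the torus. Both are
preserved by diffeomorphisms. Restricting the functor to this object proves Theorem
\ref{thm:algebra}.
\end{proof}

\part{The $C^0$ estimate}

We prove Proposition \ref{prop:C0}. Fix the bounded family and the inputs, and let $u$ be a
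solution. The letter $C$ denotes constants independent of $u$ and of the member of the
family. Cover each $\Sigma$ by holomorphic charts $z=s+it$ in the closed upper half-plane,
in which the data have uniformly bounded derivatives. We arrange that every point has a
neighborhood of a fixed radius inside one chart. Write
\[
X_s=X_{\bH(\del_s)},\quad X_t=X_{\bH(\del_t)},\quad
Y_s=\del_su-X_s,\quad Y_t=\del_tu-X_t .
\]
The equation is $Y_t=JY_s$, and the energy is $\int|Y_s|^2\,ds\wedge dt$.

Put $H=H_{g_z/\eta(z)}$ and $b=\beta/\eta$. Then $\bH=Hb+P$, and up to a decaying term $J$
is the Sasakian structure of the metric that defines $H$. Counting short necks as thick, we
may assume $b_t=b(\del_t)\ge\frac12$ on thin strips, in their own coordinates.

Choose a smooth convex function $\kappa(a)\ge0$ with slope $1$ for large $a$. We take it to
vanish on a compact part of $N$ whose interior contains the projections of the Lagrangians,
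and outside which all the metrics are products. Define
\[
\rho_z=1+H+\kappa(a),\qquad F(z)=\rho_z(u(z)).
\]
The functions $\rho_z$ are uniformly proper on $W$, so our task is to bound $F$. We have
$|X_s|+|X_t|+|\theta|\le C\sqrt{1+H}$.

Call a function on a chart times $W$ \emph{quadratic} if, up to a decaying term, it is a
polynomial of degree at most two in $p$ whose coefficients are bounded with all their
derivatives in $z$ and $q$. Horizontal lifts of coordinate fields have the form
$\del_q+\Gamma p\,\del_p$. So a quadratic function $A$ satisfies
\begin{equation}\label{eq:quadratic}
|A|+|d_\Sigma A|+|d_WA|\le C\rho .
\end{equation}
The functions $\del_s\rho$ and $\del_t\rho$ are quadratic. So are $d\rho(X_s)$ and
$d\rho(X_t)$, by \eqref{eq:product} and $dH(X_H)=0$. Here and below, $d\rho$ means
$d_W\rho$.

\section{Integral estimates}

\begin{lem}\label{lem:energy}
The energy of $u$ is at most $C$, and $\CA(x^0)\ge-C$. Moreover $\int_QF\le C$ for every
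square $Q=[s,s+1]\times[0,1]$ in a thin strip.
\end{lem}

\begin{proof}
Consider the one-form $\alpha=\bH(u)-u^*\theta$ on $\Sigma$. Expanding
$|Y_s|^2=\omega(Y_s,Y_t)$ gives
\begin{gather*}
d\alpha=|Y_s|^2\,ds\wedge dt+d_\Sigma(H_{g_z}\beta)(u)+\Omega(u),\\
\Omega=d_\Sigma P-\omega(X_s,X_t)\,ds\wedge dt .
\end{gather*}
The first two terms of $d\alpha$ are nonnegative, by \eqref{eq:monotone}. Every term of
$\Omega$ involves $P$, so $\Omega$ is bounded on $W$. It vanishes for a
translation-invariant datum. Hence $\int|\Omega(u)|\le C$ by Definition \ref{def:bounded}.

On a boundary component labeled $L$, the curve $\tilde u=\psi_\eta\circ u$ lies in $L$, and
$\alpha=-\eta^{-1}d(f_L\circ\tilde u)$. The function $f_L$ is bounded and $\eta^{-1}$ has
bounded variation. Integrating by parts, the integral of $\alpha$ over any boundary arc is
therefore $O(1)$. Stokes' theorem gives
\[
\int_\Sigma d\alpha=\frac{\CA(x^0)}{w^0}-\sum_{j\ge1}\frac{\CA(x^j)}{w^j}+O(1).
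\]
The inputs are fixed, and $\CA(x^0)\le C$ by \eqref{eq:action}. It follows that
$\CA(x^0)\ge-C$, and that both the energy and $\int|d\alpha|$ are at most $C$.

A segment $\{s\}\times[0,1]$ in a thin strip separates $\Sigma$. Stokes' theorem on the
side not containing the output shows that the integral of $\alpha$ over the segment is
$O(1)$. By \eqref{eq:sasaki},
\[
\alpha(\del_t)=-b_tH(u)-\theta(Y_t)+O(1).
\]
Using $b_t\ge\frac12$ and $|\theta(Y_t)|\le\frac14H+C(1+|Y_s|^2)$, we obtain
\[
\int_0^1H(u)\,dt\le C+C\int_0^1|Y_s|^2\,dt .
\]
The function $\kappa(a(u))$ vanishes at $t=0$, and its $t$-derivative is at most
$C(|Y_s|+\sqrt{1+H})$. So it obeys the same bound. Now integrate over $s$.
\end{proof}

\begin{lem}\label{lem:L3}
The integral of $F^3$ over any sufficiently small chart is at most $C$, the size being
uniform.
\end{lem}

\begin{proof}
We have $\del_sF=\del_s\rho+d\rho(X_s)+d\rho(Y_s)$, and similarly for $\del_tF$. Since
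$|d\rho|\le C\rho$, inequality \eqref{eq:quadratic} shows that $\sigma=\log F$ satisfies
\[
|d\sigma|\le C(1+|Y_s|),\qquad 0\le\sigma\le F .
\]
Each small chart lies in a connected piece $U$ which is either a thin square or a component
of the thick part with its collars. These pieces form a relatively compact family, and each
contains a thin square $Q$. The Poincar\'e inequality and Lemma \ref{lem:energy} give
\[
\|\sigma\|_{H^1(U)}\le C\bigl(\|d\sigma\|_{L^2(U)}+\|\sigma\|_{L^1(Q)}\bigr)\le C .
\]
Trudinger's inequality \cite{Tru} implies that, on a compact surface with Lipschitz
boundary, $\int e^{3\sigma}$ is bounded on bounded subsets of $H^1$. Thus $\int_UF^3\le C$.
\end{proof}

\section{The pointwise estimate}

\begin{lem}\label{lem:laplace}
There is a constant $R$ such that, wherever $F\ge R$,
\[
\Delta F\ge-CF^2,\qquad\text{and}\qquad|\del_tF|\le CF\ \text{ on }\del\Sigma=\{t=0\}.
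\]
\end{lem}

\begin{proof}
Let $\lambda=d\rho\circ J$, a one-form on $W$ depending on $z$. By \eqref{eq:sasaki} and
\eqref{eq:product}, up to decaying terms,
\[
\lambda=\theta-\eta\kappa'(a)\,dp_a,\qquad
-d\lambda=\omega+\eta\kappa''(a)\,da\wedge dp_a .
\]
The form $da\wedge dp_a$ is nonnegative on Sasakian complex lines. So for large $R$ we have
$-d\lambda(\xi,J\xi)\ge\frac12|\xi|^2$ on $\{\rho\ge R\}$. Also
$|d\lambda|+|\del_s\lambda|+|\del_t\lambda|\le C$.

The equation $Y_t=JY_s$ gives $d\rho(Y_s)=-\lambda(Y_t)$ and $d\rho(Y_t)=\lambda(Y_s)$.
Therefore
\begin{equation}\label{eq:dF}
\del_sF=-\lambda(\del_tu)+A_1(z,u),\qquad \del_tF=\lambda(\del_su)+A_2(z,u),
\end{equation}
where the functions
\[
A_1=\del_s\rho+d\rho(X_s)+\lambda(X_t),\qquad A_2=\del_t\rho+d\rho(X_t)-\lambda(X_s)
\]
are quadratic, because $\lambda(X_H)=2H$ up to a decaying term. Differentiating
\eqref{eq:dF},
\begin{align*}
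\Delta F={}&-d\lambda(\del_su,\del_tu)+(\del_t\lambda)(\del_su)-(\del_s\lambda)(\del_tu)\\
&+\del_sA_1+\del_tA_2+d_WA_1(\del_su)+d_WA_2(\del_tu).
\end{align*}
Substitute $\del_su=Y_s+X_s$ and $\del_tu=JY_s+X_t$, and apply \eqref{eq:quadratic}. This
yields
\[
\Delta F\ge\tfrac12|Y_s|^2-CF|Y_s|-CF^{3/2}\ge-CF^2 .
\]

Finally take a boundary point with $F\ge R$, increasing $R$ if necessary. There $\kappa'=0$
and $J$ is exactly Sasakian, so $\lambda=\theta$. Nearby, the boundary of $u$ moves in the
conical part of $L$, where $\theta$ vanishes. Hence $\lambda(\del_su)=0$, and \eqref{eq:dF}
gives $|\del_tF|=|A_2|\le CF$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:C0}]
Lemma \ref{lem:energy} bounds the energy and, by \eqref{eq:action}, leaves only finitely
many outputs. So the limits of $F$ on the ends of $\Sigma$ are at most $C$.

Let $\zeta$ be smooth and convex, with $\zeta=0$ on $(-\infty,R]$ and $\zeta'=1$ on
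$[R+1,\infty)$. Put $v=\zeta(F)$, so that $0\le v\le F\le v+R+1$. It suffices to bound
$m=\sup v$. We may assume that $m$ is large, and then it is attained at a point
$z_0=s_0+it_0$ of some chart. Since $0\le\zeta'\le1$ and $\zeta''\ge0$, Lemma
\ref{lem:laplace} gives
\[
\Delta v\ge-Cm^2\ \text{ everywhere},\qquad \del_tv\ge-Cm\ \text{ on }\{t=0\}.
\]
Thus
\[
v+Cmt+Cm^2(s-s_0)^2
\]
is subharmonic and has nonnegative $t$-derivative on $\{t=0\}$. Its even extension across
$\{t=0\}$ is therefore subharmonic.

Apply the mean value inequality on the disc $B$ of radius $1/m$ about $z_0$, on which
$|t|\le t_0+1/m$. It shows that the evenly extended $v$ has mean at least $m-2C$ on $B$. By
H\"older's inequality and Lemma \ref{lem:L3},
\[
\frac{\pi}{m^2}\,(m-2C)^3\le\int_Bv^3\le2\int_{B\cap\{t\ge0\}}F^3\le C' .
\]
The left side tends to infinity with $m$. Hence $m$ is bounded, and so is $F$.
\end{proof}

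\begin{thebibliography}{EENS}

\bibitem[AS1]{AS1} A. Abbondandolo and M. Schwarz, \emph{On the Floer homology of cotangent
bundles}, Comm. Pure Appl. Math. 59 (2006), 254--316.

\bibitem[AS2]{AS2} A. Abbondandolo and M. Schwarz, \emph{Estimates and computations in
Rabinowitz--Floer homology}, J. Topol. Anal. 1 (2009), 307--405.

\bibitem[Abo]{Abo} M. Abouzaid, \emph{A geometric criterion for generating the Fukaya
category}, Publ. Math. IH\'ES 112 (2010), 191--240.

\bibitem[BKO]{BKO} Y. Bae, S. Kim and Y.-G. Oh, \emph{A wrapped Fukaya category of knot
complement}, arXiv:1901.02239.

\bibitem[EENS]{EENS} T. Ekholm, J. Etnyre, L. Ng and M. Sullivan, \emph{Knot contact
homology}, Geom. Topol. 17 (2013), 975--1112.

\bibitem[FHS]{FHS} A. Floer, H. Hofer and D. Salamon, \emph{Transversality in elliptic
Morse theory for the symplectic action}, Duke Math. J. 80 (1995), 251--292.

\bibitem[FSS]{FSS} K. Fukaya, P. Seidel and I. Smith, \emph{The symplectic geometry of
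cotangent bundles from a categorical viewpoint}, in Homological Mirror Symmetry, Lecture
Notes in Phys. 757, Springer, 2009, 1--26.

\bibitem[GPS]{GPS} S. Ganatra, J. Pardon and V. Shende, \emph{Covariantly functorial
wrapped Floer theory on Liouville sectors}, Publ. Math. IH\'ES 131 (2020), 73--200.

\bibitem[Hir]{Hir} M. W. Hirsch, \emph{Differential Topology}, Graduate Texts in Math. 33,
Springer, 1976.

\bibitem[Lyu]{Lyu} V. Lyubashenko, \emph{Category of $A_\infty$-categories}, Homology
Homotopy Appl. 5 (2003), 1--48.

\bibitem[Sei]{Sei} P. Seidel, \emph{Fukaya Categories and Picard--Lefschetz Theory},
European Mathematical Society, 2008.

\bibitem[Syl]{Syl} Z. Sylvan, \emph{Orlov and Viterbo functors in partially wrapped Fukaya
categories}, arXiv:1908.02317.

\bibitem[Tru]{Tru} N. S. Trudinger, \emph{On imbeddings into Orlicz spaces and some
applications}, J. Math. Mech. 17 (1967), 473--483.

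\end{thebibliography}

\end{document}
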